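# Improved Approximation Algorithms for Metric MAX TSP and Maximum Weight 4-Path Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the maximum weight $k$-path and $k$-cycle packing problems, the vertices of an edge-weighted complete graph must be partitioned into paths or cycles on $k$ vertices of largest total weight. The case of a single cycle is MAX TSP, and its approximation ratio governs the known ratios for all large $k$. We give a deterministic $(9/10-\varepsilon)$-approximation algorithm for metric MAX TSP, improving the ratio $7/8$ that has stood since 2002. This also improves metric $k$-cycle packing for every $k\ge5$ and metric $k$-path packing for every $k\ge7$. For asymmetric metrics, the same method raises the ratio from $35/44$ to $5/6-\varepsilon$. The method encodes path covers as matchings and rounds a fractional matching so that the ends of the paths stay spread over the metric. Finally, a related matching relaxation gives a $10/17$-style trade-off for 4-path packing with arbitrary non-negative weights, with ratio $10/13$. This breaks the $3/4$ barrier from 1997, which Zhao and Xiao recently highlighted as open.

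## 1 Introduction

Let $G$ be a complete graph on $n$ vertices with non-negative edge weights, and let $k$ divide $n$. A *$k$-path* (resp., *$k$-cycle*) is a simple path (resp., cycle) with $k$ vertices. The Maximum Weight $k$-Path Packing problem (MW$k$PP) asks for $n/k$ vertex-disjoint $k$-paths of maximum total weight. The Maximum Weight $k$-Cycle Packing problem (MW$k$CP) is defined in the same way. MW$n$CP is MAX TSP, and its directed version is MAX ATSP. An instance is *metric* if its weights satisfy the triangle inequality.

This paper improves three long-standing approximation ratios for these problems.

### 1.1 Related work

For metric MAX TSP, Kostochka and Serdyukov [14] obtained the ratio $5/6$. Hassin and Rubinstein [11] gave a randomized $(7/8-o(1))$-approximation algorithm in 2002. Chen and Nagoya [6] derandomized it, and Kowalik and Mucha [15] removed the $o(1)$ term. The best known algorithms for metric MW$k$PP and MW$k$CP with $k\ge 6$ are built on this result [24].

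For metric MAX ATSP, the ratio rose from $3/4$ [14] through $10/13$ [13], $31/40$ [3] and $11/14$ to $35/44$, the last two due to Kowalik and Mucha [16].

For MW4PP with general weights, Hassin and Rubinstein [10] gave a $3/4$-approximation algorithm in 1997. Zhao and Xiao [25] improved the ratio for MW3PP from $7/12$ to $10/17$ by a trade-off among matching-based algorithms. They observed that in the worst case for MW4PP a matching of size $n/4$ is about as heavy as a perfect matching, and they asked whether their approach could break the $3/4$ barrier.

### 1.2 Our results

The following table lists our results. All algorithms are deterministic and take polynomial time for every fixed $\varepsilon>0$.

| Problem | Previous ratio | Our ratio |
|---|---|---|
| Metric MAX TSP | $7/8$ [11, 15] | $9/10-\varepsilon$ (Theorem 1) |
| Metric MAX ATSP | $35/44\approx0.795$ [16] | $5/6-\varepsilon$ (Theorem 3) |
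| MW4PP | $3/4$ [10] | $10/13\approx0.769$ (Theorem 4) |

Theorem 2 derives better ratios for metric MW$k$CP with $k\ge5$ and metric MW$k$PP with $k\ge7$.

The idea behind the metric results is as follows. In a metric, a random tour already has half of the optimal weight. Suppose that a set of paths has a fraction $\rho$ of the optimal weight and $\rho n$ edges. If the ends of the paths behave like uniformly random vertices, then joining the paths at random gives the ratio $\rho+(1-\rho)/2$. For weights in $\{1,2\}$, this gain needs no condition on the ends [24]. In an arbitrary metric, the ends may all lie close together.

We therefore describe path covers by matchings in an auxiliary graph. We compute a fractional matching in which all vertices are ends to the same extent, and round it while preserving the value of the random completion. For MAX TSP we construct such a description with $\rho=4/5$, starting from a triangle-free 2-matching [4]. For MAX ATSP we obtain $\rho=2/3$ from the half-edges of Paluch, Elbassioni and van Zuylen [19].

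For MW4PP, we choose the middle edges and the end edges together in one matching problem. The chosen edges that do not fit into 4-paths can be charged to a maximum weight matching. If that matching is light, we lose little. If it is heavy, the algorithm of [10] does well.

### 1.3 Further related work

With general weights, Serdyukov [20] obtained the ratio $3/4$ for MAX TSP by combining a cycle packing with a matching, and Dudycz et al. [7] obtained $4/5$. For MAX ATSP, the ratio $2/3$ is proved in [13, 19], and Paluch [18] gave $7/10$. Recent algorithms for weighted 3-set packing [22, 23] have raised the ratio for MW3PP and MW3CP to $2/3-\varepsilon$. We do not improve these ratios.

Better bounds for metric MAX TSP are known in special metrics, such as weights in $\{1,2\}$ [2] and bounded doubling dimension [21]. Metric MW3CP was first approximated in [12]. Joining paths at random is a technique of [11]. Our rounding follows the scheme of Arora, Frieze and Kaplan [1], who merge matchings along short alternating paths to preserve dense quadratic objectives; see also [5].

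## 2 Preliminaries

Let $G=(V,E)$ have rational weights $w(u,v)\ge0$, and put $w(v,v)=0$. In the undirected case we also write $w(uv)$. The weight of a set of edges or arcs is the sum of their weights. The instance is metric if $w(u,v)\le w(u,z)+w(z,v)$ for all $u,v,z$.

A *tour* is a Hamiltonian cycle. A *cycle packing* is a set of vertex-disjoint cycles covering $V$. A *path cover* is a set of vertex-disjoint paths covering $V$, where a single vertex counts as a path. A *2-matching* is a set of edges with maximum degree at most 2. We write $V(M)$ for the set of vertices covered by a matching $M$, and identify edge sets with their incidence vectors.

A maximum weight perfect matching can be found in cubic time [17]. We also use the following results.

**Lemma 1** ([4], Theorem 1)**.** *For every fixed $\varepsilon>0$, one can find in polynomial time a triangle-free 2-matching whose weight is at least $1-\varepsilon$ times the maximum weight of a triangle-free 2-matching.*

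**Lemma 2** ([8, 9])**.** *The convex hull of the matchings of a graph $H$, called its matching polytope, consists of the vectors $x\ge0$ that have total value at most $1$ at each vertex and total value at most $(|S|-1)/2$ inside each vertex set $S$ of odd size. A linear function can be optimized over this polytope in polynomial time, also under additional explicit linear constraints. Any rational point of the polytope can be written in polynomial time as a convex combination of at most $|E(H)|+1$ matchings.*

Instances of bounded size can be solved exactly. Hence, in Sections 3–5 we assume that $n$ is sufficiently large in terms of $\varepsilon$.

## 3 The Rounding Framework

In this section the instance is metric, and it may be directed or undirected. Fix $\rho\in\{2/3,4/5\}$, and let $m_0=(1-\rho)n$ and $s=\lceil n^{1/4}\rceil$. The notation $O(\cdot)$ hides constants independent of the instance.

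An *arc vector* $y$ has one real entry for each ordered pair of distinct vertices. Its *degrees* are $y^+(v)=\sum_u y(v,u)$ and $y^-(v)=\sum_u y(u,v)$. Let $\Sigma(y)$ be the sum of its entries, and let $w(y)=\sum_{u,v}y(u,v)w(u,v)$. Let $\mathcal Y$ be the set of non-negative arc vectors whose degrees are all at most 1.

The *vector* of a directed path cover is its incidence vector. The *vector* of an undirected edge $uv$ has value $1/2$ on both $(u,v)$ and $(v,u)$, and the vector of an undirected edge set is the sum of the vectors of its edges. The vector of any path cover or cycle packing lies in $\mathcal Y$ and has the same weight as that path cover or cycle packing.

Define
$$r^+(u)=\frac1n\sum_z w(u,z),\qquad r^-(v)=\frac1n\sum_z w(z,v),\qquad W=\sum_u r^+(u)=\sum_v r^-(v).$$
Averaging the triangle inequality over $z$ gives
$$w(u,v)\le r^+(u)+r^-(v).\tag{1}$$
Consequently,
$$w(y)\le 2\theta W\quad\text{for every $y\ge0$ whose degrees are at most $\theta$.}\tag{2}$$
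In particular, every tour and every cycle packing has weight at most $2W$.

### 3.1 The potential

For an arc vector $y$, let
$$m(y)=n-\Sigma(y),\qquad Q(y)=\sum_{u,v\in V}\bigl(1-y^+(u)\bigr)\bigl(1-y^-(v)\bigr)w(u,v),$$
and define
$$\Phi(y)=w(y)+\frac{Q(y)}{m_0}-sW\left(\frac{m(y)}{m_0}-1\right)^2 .$$
For a path cover, $m(y)$ is the number of paths. The second term of $\Phi$ estimates the gain from joining the paths at random. The third term is a penalty that applies when their number differs from $m_0$.

**Lemma 3.** *A directed or undirected path cover with vector $y$ can be extended in polynomial time to a tour of weight at least $\Phi(y)-O(W/s)$.*

*Proof.* Let $m=m(y)$. In the undirected case, orient the paths independently and uniformly at random. In both cases, $a(v)=1-y^+(v)$ is the probability that $v$ is the last vertex of its path, and $b(v)=1-y^-(v)$ is the probability that it is the first.

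Let $D$ be the part of $Q(y)$ contributed by pairs $u,v$ on the same path. Both $a$ and $b$ sum to 1 on each path, so (1) gives
$$D\le\sum_u a(u)r^+(u)+\sum_v b(v)r^-(v)\le2W.$$

Put $Y=(Q(y)-D)/m\ge0$, and join the paths in a uniformly random cyclic order. If $m\ge2$, each ordered pair of distinct paths is consecutive with probability $1/(m-1)$. The expected added weight is then $(Q(y)-D)/(m-1)\ge Y$. If $m=1$, then $Y=0$. We fix the orientations and then the order, one path at a time, by conditional expectations. This gives a tour of weight at least $w(y)+Y$. In particular, $Y\le 2W$.

Let $\sigma=m/m_0-1$. Since $2|\sigma|\le 1/s+s\sigma^2$, we have
$$\frac{Q(y)}{m_0}=\frac{D}{m_0}+Y+Y\sigma\le\frac{2W}{m_0}+Y+\frac Ws+sW\sigma^2 .$$
Hence $\Phi(y)\le w(y)+Y+O(W/s)$. ∎

Next we show that $\Phi$ is stable under rare deletions and under independent small changes.

**Lemma 4.** *Let $y\in\mathcal Y$ and $0<\lambda\le1$. A random arc vector $y'$ satisfies $\mathbb E\,\Phi(y')\ge\Phi(y)-O(\lambda W/s)$ in each of the following cases.*

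*(a) We have $0\le y'\le y$, and the degrees of $\mathbb E(y-y')$ are $O(\lambda/s^2)$.*

*(b) We have $y'=y+\sum_j\xi_j$, where the $\xi_j$ are independent and have mean zero. Moreover, $-\lambda g_j\le\xi_j\le\lambda g_j$ for fixed vectors $g_j\ge0$ such that $\Sigma(g_j)=O(s^2)$ and the degrees of $\sum_jg_j$ are $O(1)$.*

*Proof.* (a) Each factor in $Q$ is non-negative and does not decrease, so $Q(y')\ge Q(y)$. On $\mathcal Y$, the quantity $m(y)/m_0-1$ lies in $[-1,4]$. Therefore
$$\Phi(y)-\Phi(y')\le w(y-y')+O(sW/n)\,\Sigma(y-y').$$
By (2), the first term has expectation $O(\lambda W/s^2)$. Since $\mathbb E\,\Sigma(y-y')=O(\lambda n/s^2)$, the second has expectation $O(\lambda W/s)$.

(b) The function $\Phi$ is a polynomial of degree two. Its homogeneous quadratic part is
$$\Phi_2(\xi)=\frac1{m_0}\sum_{u,v}\xi^+(u)\xi^-(v)w(u,v)-\frac{sW}{m_0^2}\Sigma(\xi)^2 .$$
The linear terms and the cross terms have mean zero, so $\mathbb E\,\Phi(y')-\Phi(y)=\sum_j\mathbb E\,\Phi_2(\xi_j)$. By (1),
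$$|\Phi_2(\xi_j)|\le\lambda^2\Sigma(g_j)\left(\frac{\sum_u g_j^+(u)r^+(u)+\sum_v g_j^-(v)r^-(v)}{m_0}+\frac{sW\,\Sigma(g_j)}{m_0^2}\right).$$
The factor in front is $O(\lambda^2s^2)$. The expressions in parentheses sum over $j$ to $O(W/n+sW/n)$. The total is $O(\lambda^2s^3W/n)=O(\lambda W/s)$, because $s^4=O(n)$. ∎

In case (b), suppose that each $\xi_j$ takes a constant number of values. The conditional expectations of the quadratic polynomial $\Phi$ are then computable in polynomial time. So an outcome attaining the bound can be found deterministically.

### 3.2 Rounding a fractional matching

An *encoding* consists of the following data:

- a graph $H$ of size polynomial in $n$;
- a possibly empty matching $Z$ of $H$, such that no edge outside $Z$ has both endpoints in $V(Z)$;
- for each edge $e$ of $H$, an arc vector $y_e\ge0$ with $\Sigma(y_e)\le1$, where $y_e=0$ for $e\in Z$.

For $x\in\mathbb R^{E(H)}$, put $y(x)=\sum_ex_ey_e$. A matching of $H$ is *valid* if it covers $V(Z)$. We require that $y(M)\in\mathcal Y$ for every valid matching $M$. A convex combination $x$ of valid matchings is *regular* if all degrees of $y(x)$ equal $\rho$.

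**Lemma 5.** *Suppose that a given encoding has a regular point $x^*$. Without knowing $x^*$, one can find in polynomial time a valid matching $M$ with*
$$\Phi(y(M))\ge w(y(x^*))+(1-\rho)W-O(W\log n/s).$$

*Proof.* The regular points are obtained from the matching polytope by imposing linear equations: total value 1 at each vertex of $V(Z)$, and the degree conditions on $y(x)$. By Lemma 2, we find a regular $x$ maximizing $w(y(x))$. We have $m(y(x))=m_0$ and $Q(y(x))=(1-\rho)^2nW$. Hence
$$\Phi(y(x))\ge w(y(x^*))+(1-\rho)W .$$

Write $x=\sum_i\lambda_iM_i$ as a convex combination of polynomially many matchings with $\lambda_i>0$. They are all valid. We show how to replace two terms $\lambda_1M_1+\lambda_2M_2$ by one term $\lambda M$, where $\lambda=\lambda_1+\lambda_2$ and $M$ is valid. The potential of the whole combination will decrease by $O(\lambda W/s)$.

*Cutting.* We *clear* an edge $e\notin Z$ in a valid matching as follows. If $e$ has no endpoint in $V(Z)$, we remove $e$ if it is present. Otherwise, $e$ meets a unique edge $z\in Z$. We then remove all matching edges meeting $z$ and insert $z$. By the condition on $Z$, the result is a valid matching.

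The components of $M_1\triangle M_2$ are paths and cycles. Number the edges outside $Z$ consecutively along each component. Choose $h\in\{1,\dots,s^2\}$ uniformly at random, and mark the edges whose number is congruent to $h$ modulo $s^2$. Clear every marked edge in both $M_1$ and $M_2$.

Each edge is marked with probability at most $1/s^2$, and each $z\in Z$ meets at most four edges of $(M_1\cup M_2)\setminus Z$. So each edge outside $Z$ is removed with probability at most $4/s^2$. The expected decrease of $y(x)$ is thus at most $(4/s^2)(\lambda_1y(M_1)+\lambda_2y(M_2))$, and Lemma 4(a) applies. We try all values of $h$ and keep the best.

*Merging.* Denote the resulting matchings again by $M_1$ and $M_2$. Their symmetric difference is a subset of the old one and contains no marked edge. Hence each of its components $K_j$ has at most $2s^2$ edges outside $Z$.

Let $M$ contain $M_1\cap M_2$. Independently for each $j$, add $M_1\cap K_j$ with probability $\lambda_1/\lambda$, and add $M_2\cap K_j$ otherwise. Then $M$ is a matching that covers every vertex covered by both $M_1$ and $M_2$, so it is valid. The change of $y(x)$ is the sum of the independent mean-zero vectors
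$$\xi_j=\lambda\,y(M\cap K_j)-\lambda_1y(M_1\cap K_j)-\lambda_2y(M_2\cap K_j).$$
Take $g_j=y(K_j)$. Then $-\lambda g_j\le\xi_j\le\lambda g_j$, $\Sigma(g_j)\le2s^2$, and $\sum_jg_j\le y(M_1)+y(M_2)$. Thus Lemma 4(b) applies, and we fix the choices by conditional expectations.

We proceed in rounds. Each round pairs up the terms, leaving at most one unpaired, and replaces the pairs one after another. The values $\lambda$ in a round sum to at most 1, so a round loses $O(W/s)$. After $O(\log n)$ rounds, a single valid matching remains. ∎

## 4 The First Algorithm

Our first algorithm, Alg.1, is for metric MAX TSP and uses $\rho=4/5$. It has four steps.

**Step 1.** Find a triangle-free 2-matching by Lemma 1, and turn it into a cycle packing $C$ without triangles as follows. If it has path components, including isolated vertices, join all of them into one path. If this path has at least four vertices, close it into a cycle. Otherwise, insert it in place of a lightest edge among the edges of the cycles.

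**Step 2.** Orient the cycles of $C$, and let $p(v)$ be the predecessor of $v$. Obtain $H$ from $G$ by adding, for each cycle $K$ of $C$, a set $D_K$ of $|K|-1$ new vertices, each adjacent to all vertices of $K$.

- An edge $uv$ of $G$ *represents* itself.
- An edge $vd$ with $d\in D_K$ *represents* the cycle edge $p(v)v$.

Let $Z=\emptyset$, and let $y_e$ be the vector of the edge represented by $e$.

**Step 3.** Find a matching $M$ of $H$ by Lemma 5.

**Step 4.** Extend the edges represented by $M$ to a tour $T$ by Lemma 3.

### 4.1 The analysis

Let $C^*$ be a maximum weight cycle packing among those in which every cycle has at least five vertices. Its weight is at least that of any tour, and at least that of any $k$-cycle packing with $k\ge5$.

The packing $C^*$ is a triangle-free 2-matching. Step 1 deletes at most one edge, which is a lightest one among at least $n-3$ edges. Hence
$$w(C)\ge(1-\varepsilon)\left(1-\frac1{n-3}\right)w(C^*).\tag{3}$$

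The next lemma shows that Step 2 defines an encoding and that Step 4 is applicable.

**Lemma 6.** *The edges represented by any matching $M$ of $H$ are distinct and form a path cover of $G$.*

*Proof.* Call $v\in V$ a *root* if $M$ does not match it to a new vertex. Since $|D_K|<|K|$, every cycle $K$ contains a root. Therefore the edges $p(v)v$, taken over all non-roots $v$, split the cycles of $C$ into paths. Each of these paths contains exactly one root, its first vertex.

The edges of $M\cap E$ form a matching on the roots. Each of them joins the first vertices of two different paths, and no path is joined twice. The result is again a path cover. ∎

**Lemma 7.** *There is a regular point $x^*$ with $w(y(x^*))=\frac35w(C)+\frac15w(C^*)$.*

*Proof.* Give value $1/5$ to each edge of $C^*$ and value 0 to the other edges of $G$. Give value $\frac{3}{5(|K|-1)}$ to each edge between $K$ and $D_K$. Then $y(x^*)$ is $3/5$ times the vector of $C$ plus $1/5$ times the vector of $C^*$. It has the stated weight, and all its degrees are $4/5$. It remains to verify the inequalities of Lemma 2.

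The total value at a vertex of $V$ is $2/5+3/5=1$. At a vertex of $D_K$ it is $\frac{3|K|}{5(|K|-1)}\le\frac45$.

For a non-empty vertex set $S$ of $H$, let $\Delta$ be $|S|$ minus twice the total value inside $S$. We show that $\Delta\ge1$. Let $U=S\cap V$, $i_K=|U\cap K|$ and $j_K=|S\cap D_K|$. Let $c$ be the number of edges of $C^*$ with exactly one endpoint in $U$. Then $c$ is even, and $C^*$ has $|U|-c/2$ edges inside $U$. Thus
$$\Delta=\frac c5+\sum_K f_K,\qquad\text{where}\quad f_K=\frac35i_K+j_K-\frac{6\,i_Kj_K}{5(|K|-1)} .$$

For fixed $i_K$, the term $f_K$ is affine in $j_K\in[0,|K|-1]$. Its values at the two endpoints are $\frac35i_K$ and $|K|-1-\frac35i_K$. Since $i_K\le|K|$, we get
$$f_K\ge\min\left\{\frac35i_K,\ \frac25|K|-1\right\}.\tag{4}$$
As $|K|\ge4$, every $f_K$ is non-negative, and $f_K\ge3/5$ whenever $i_K\ge1$. There are four cases.

**Case 1: $U=\emptyset$.** Then $S$ contains no edge, and $\Delta=|S|\ge1$.

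**Case 2: $U$ meets at least two cycles of $C$.** Then $\Delta\ge6/5$.

**Case 3: $U$ meets exactly one cycle $K$, and $c\ge2$.** Then $\Delta\ge2/5+3/5=1$.

**Case 4: $U$ meets exactly one cycle $K$, and $c=0$.** Then $U$ is a union of cycles of $C^*$, so $|K|\ge i_K\ge5$. By (4), $\Delta\ge f_K\ge1$. ∎

**Lemma 8.** *For sufficiently large $n$, it holds that $w(T)\ge(\frac9{10}-\varepsilon)\,w(C^*)$.*

*Proof.* Note that $\log n/s=o(1)$. We have
$$w(T)\ge\frac35w(C)+\frac15w(C^*)+\left(\frac15-o(1)\right)W\ge\left(\frac35(1-\varepsilon)+\frac15+\frac1{10}-o(1)\right)w(C^*),$$
where the first inequality follows from Lemmas 3, 5, 6 and 7, and the second from (3) and from $W\ge w(C^*)/2$, which holds by (2). ∎

Since no tour is heavier than $C^*$, we obtain our main theorem.

**Theorem 1.** *For every fixed $\varepsilon>0$, metric MAX TSP has a deterministic polynomial-time $(9/10-\varepsilon)$-approximation algorithm.*

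### 4.2 Packing paths and cycles

**Theorem 2.** *For every fixed $\varepsilon>0$, the following ratios can be achieved deterministically in polynomial time on metric graphs:*

- *$\frac9{10}(1-\frac1k)-\varepsilon$ for MW$k$PP, and for MW$k$CP with $k\ge5$;*
- *$\frac9{10}\bigl(1-\frac1k+\frac1{k(k-1)}\bigr)-\varepsilon$ for MW$k$CP with even $k\ge6$.*

*Proof.* A $k$-path packing extends to a tour, so in all cases the optimum is at most $w(C^*)$. Delete every $k$-th edge of $T$, using the best of the $k$ offsets. This leaves a $k$-path packing of weight at least $(1-1/k)w(T)$. Closing its paths gives a $k$-cycle packing of at least the same weight.

For even $k$, Zhao and Xiao [24, Section 3.1] show how to convert any tour $T$ of a metric graph, in polynomial time, into a $k$-cycle packing of weight at least $(1-\frac1k+\frac1{k(k-1)})w(T)$. The theorem now follows from Lemma 8. ∎

For example, the ratios for metric MW$k$CP with $k=5,6,7$ rise from about $0.700$, $0.758$ and $0.735$ [24] to $0.720$, $0.780$ and $0.771$, up to $\varepsilon$.

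## 5 The Second Algorithm

Our second algorithm, Alg.2, is for metric MAX ATSP and uses $\rho=2/3$. Its auxiliary graph is the half-edge graph of [19]. It has four steps.

**Step 1.** Construct $H$ as follows. For each $v\in V$, create two vertices $v^+$ and $v^-$. For each ordered pair $u\ne v$, create a vertex $q_{uv}$ adjacent to $u^+$ and $u^-$.

- The edge $u^+q_{uv}$ *represents* the arc $(u,v)$.
- The edge $u^-q_{uv}$ *represents* the arc $(v,u)$.

For these edges, let $y_e$ be $1/3$ times the unit vector of the represented arc. Finally, add all edges $q_{uv}q_{vu}$. They form $Z$.

**Step 2.** Find a valid matching $M$ by Lemma 5.

**Step 3.** Obtain a directed path cover $P$ from $M$ by Lemma 11 below.

**Step 4.** Extend $P$ to a tour $T$ by Lemma 3.

### 5.1 The analysis

Let $\mathrm{OPT}$ be the maximum weight of a tour. Given a valid matching $M$, call a pair $\{u,v\}$ *active* if $q_{uv}q_{vu}\notin M$. An active pair uses one copy of $u$ and one copy of $v$, and it represents two arcs, counted with multiplicity. These arcs are equal if the two copies have different signs, and opposite if they have the same sign. The active pairs form a simple undirected graph $F$ of maximum degree at most 2.

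**Lemma 9.** *Step 1 defines an encoding. It has a regular point $x^*$ with $w(y(x^*))=\frac23\mathrm{OPT}$.*

*Proof.* Consider a valid matching $M$. A pair using $u^+$ represents at most two arcs leaving $u$, and a pair using $u^-$ represents at most one. So the out-degree of $u$ in $y(M)$ is at most 1. The same argument applies to in-degrees. The other conditions on an encoding hold by construction.

For each arc $(u,v)$ of an optimal tour, take the edges $u^+q_{uv}$ and $v^-q_{vu}$. For each pair not used by the tour, take its edge in $Z$. Since $n\ge3$, this is a valid matching $x^*$. Its image $y(x^*)$ is $2/3$ times the incidence vector of the tour. ∎

The next decomposition is essentially that of [19]. We prove it in the form we need.

**Lemma 10.** *The multiset of arcs represented by a component of $F$ can be partitioned in polynomial time into three sets, each forming vertex-disjoint directed paths.*

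*Proof.* Fix a direction along the component. Call a pair *forward* or *backward* if both of its arcs point in that direction, and *mixed* otherwise. A forward pair and a backward pair cannot be adjacent, since they would use the same copy of their common vertex.

Let $A_1$ contain one forward arc of every forward or mixed pair. Let $A_2$ contain one backward arc of every backward or mixed pair. Let $A_3$ contain the remaining arcs, one for each pair that is not mixed. Each set has at most one arc per pair, and its in-degrees and out-degrees are at most 1. So a set can fail only if the component is a cycle and the set uses all of its pairs.

If the cycle has both a forward and a backward pair, then it also has a mixed pair, and no set fails. Otherwise, by reversing the direction if necessary, assume that there is no backward pair. The cycle uses equally many copies of each sign, so the number of mixed pairs is even.

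**Case 1: No pair is mixed.** Then $A_2$ is empty. Move one arc of $A_1$ and a different arc of $A_3$ to $A_2$. The cycle has length at least 3, so no set uses all pairs.

**Case 2: There are both forward and mixed pairs.** Move the forward arc of one mixed pair from $A_1$ to $A_3$. Then $A_3$ contains only forward arcs and misses another mixed pair, while $A_2$ misses the forward pairs.

**Case 3: All pairs are mixed.** Then $A_3$ is empty, and the cycle has length at least 4. Choose two non-adjacent pairs. Move the forward arc of the first and the backward arc of the second to $A_3$. ∎

**Lemma 11.** *Given a valid matching $M$, one can find in polynomial time a directed path cover $P$ with $\Phi(P)\ge\Phi(y(M))-O(W/s)$.*

*Proof.* Number the active pairs along each component of $F$. Choose a uniformly random residue modulo $s^2$, and make the pairs whose number has this residue inactive. Each pair is affected with probability $1/s^2$. By Lemma 4(a), the best residue loses $O(W/s)$.

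Now each component has at most $2s^2$ pairs. Let $y_j$ be the part of $y(M)$ that belongs to the $j$-th component. By Lemma 10, $y_j$ is the average of the incidence vectors of three sets of paths. Choose one of the three uniformly at random, independently for each $j$. The components are vertex-disjoint, so the union is a path cover. Lemma 4(b) applies with $\lambda=1$ and $g_j=3y_j$, and we fix the choices by conditional expectations. ∎

**Theorem 3.** *For every fixed $\varepsilon>0$, metric MAX ATSP has a deterministic polynomial-time $(5/6-\varepsilon)$-approximation algorithm.*

*Proof.* By Lemmas 3, 5, 9 and 11, and then by (2),
$$w(T)\ge\frac23\mathrm{OPT}+\left(\frac13-o(1)\right)W\ge\left(\frac56-o(1)\right)\mathrm{OPT}.\qquad∎$$

## 6 The Third Algorithm

Our third algorithm, Alg.3, is for MW4PP. Here $G$ is undirected, $n$ is divisible by 4, and the triangle inequality is not assumed. As in Alg.1, a vertex either lies on a matching edge or receives an arc from another vertex. There are four steps.

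**Step 1.** Find a maximum weight perfect matching $M^*$ of $G$. Contract its edges, and find a maximum weight perfect matching of the resulting multigraph $G/M^*$. The union of the two matchings is a 4-path packing $P_1$.

**Step 2.** Find a matching $N$ of $n/4$ edges and a set $R$ of arcs that maximize $4w(N)+w(R)$ under the following conditions:

- no arc of $R$ enters a vertex of $V(N)$, and exactly one enters each other vertex;
- at most one arc of $R$ leaves each vertex.

**Step 3.** Let $R_1$ be the set of arcs of $R$ that leave $V(N)$. Their heads are distinct and lie outside $V(N)$. So $N\cup R_1$ forms $n/4$ vertex-disjoint paths with at most four vertices each. Extend these paths arbitrarily, using the remaining vertices, to a 4-path packing $P_2$.

**Step 4.** Return the heavier of $P_1$ and $P_2$.

Step 1 is the algorithm of [10]. Step 2 is a maximum weight perfect matching problem in the following graph. Its vertices are $V$, a copy $u'$ of each $u\in V$, and $n/2$ dummy vertices. For $u\ne v$, it has an edge $uv$ of weight $4w(uv)$, and an edge $u'v$ of weight $w(uv)$ that stands for the arc $(u,v)$. Every dummy vertex is joined to every copy by an edge of weight 0.

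A perfect matching assigns $n/2$ copies to dummy vertices and the other $n/2$ copies to vertices of $V$. It pairs up the remaining $n/2$ vertices of $V$. Thus the perfect matchings describe exactly the feasible pairs $(N,R)$, and Alg.3 runs in $O(n^3)$ time.

### 6.1 The analysis

Fix an optimal packing $P^*$. For a path $P=abcd$ of $P^*$, call $ab$ and $cd$ its *end edges* and $bc$ its *middle edge*. Let $\alpha_P=w(ab)+w(cd)$ and $\beta_P=w(bc)$. Put $A=\sum_P\alpha_P$ and $B=\sum_P\beta_P$, so that $w(P^*)=A+B$.

Choosing from each path either its middle edge or both end edges gives a matching, which extends to a perfect matching. Hence
$$w(M^*)\ge\sum_{P\in P^*}\max\{\alpha_P,\beta_P\}.\tag{5}$$

The following bound is a form of the analysis of Hassin and Rubinstein [10]. We include a proof.

**Lemma 12.** *It holds that $w(P_1)\ge w(M^*)+\frac12\sum_{P\in P^*}\min\{\alpha_P,\beta_P\}$.*

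*Proof.* We maintain a matching $F$ that is edge-disjoint from $M^*$ and has the following property. Each path of $P^*$ contributes to $F$ either its middle edge or both end edges, and in the latter case the two edges lie in the same component of $M^*\cup F$. Initially, a path contributes its end edges if its middle edge is in $M^*$, and its middle edge otherwise.

The components of $M^*\cup F$ are alternating paths and cycles. Suppose that a cycle contains a middle edge $bc\in F$ of a path $abcd$. Then $ab\notin M^*$, since otherwise $a$ would lie on the cycle although $F$ does not cover it. Likewise, $cd\notin M^*$. Replace $bc$ by $ab$ and $cd$ in $F$. Deleting $bc$ does not disconnect its cycle, so components can only merge, and $ab$ and $cd$ end up in one component. The property is preserved, and $F$ has one middle edge fewer.

When no such replacement is possible, the edges of $F$ on any cycle are end edges and come in pairs. Hence $F$ forms paths and even cycles in $G/M^*$, and it splits into two matchings of $G/M^*$. The heavier one has weight at least $\frac12w(F)\ge\frac12\sum_P\min\{\alpha_P,\beta_P\}$, and it extends to a perfect matching of $G/M^*$. ∎

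**Lemma 13.** *It holds that $w(P_2)\ge A+4B-3w(M^*)$.*

*Proof.* The middle edges of $P^*$, together with its end edges directed away from the middle edges, are feasible in Step 2. So $4w(N)+w(R)\ge A+4B$.

Let $R_2=R\setminus R_1$. Its arcs have both endpoints outside $V(N)$. Ignoring directions, they form a loopless multigraph of maximum degree at most 2, so they can be partitioned into three matchings. Each of these, together with $N$, is a matching of $G$. Therefore $w(R_2)\le3\bigl(w(M^*)-w(N)\bigr)$, and
$$w(P_2)\ge w(N)+w(R)-w(R_2)\ge4w(N)+w(R)-3w(M^*)\ge A+4B-3w(M^*).\qquad∎$$

### 6.2 The trade-off

**Theorem 4.** *MW4PP has a deterministic $10/13$-approximation algorithm with running time $O(n^3)$.*

*Proof.* We have
$$\begin{aligned}
12w(P_1)+w(P_2)&\ge9w(M^*)+6\sum_P\min\{\alpha_P,\beta_P\}+A+4B\\
&\ge6(A+B)+3\sum_P\max\{\alpha_P,\beta_P\}+A+4B\\
&\ge10(A+B),
\end{aligned}$$
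where the first inequality follows from Lemmas 12 and 13, the second from (5), and the last from $\max\{\alpha_P,\beta_P\}\ge\alpha_P$. Hence $\max\{w(P_1),w(P_2)\}\ge\frac{10}{13}w(P^*)$. ∎

## 7 Conclusion

We have obtained the ratios $9/10-\varepsilon$ for metric MAX TSP, $5/6-\varepsilon$ for metric MAX ATSP, and $10/13$ for MW4PP, together with better ratios for metric path and cycle packing.

Both metric ratios have the form $(1+\rho)/2-\varepsilon$, where $\rho$ is a ratio known for general weights. Our proofs rely on a description of the solutions by matchings. It would be interesting to know whether every $\rho$-approximation algorithm for general weights yields the ratio $(1+\rho)/2-\varepsilon$ on metrics. Breaking the $3/4$ barrier for MW4CP with general weights also remains open.
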